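# Synchronization and energy transport from a persistent active medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the stationary energy current through a harmonic chain driven by $M$ run-and-tumble particles on a ring, in the highly persistent regime where the linear theory of Krekels, Maes and Santra becomes unstable. At weak coupling the stationary state converges, with a power-law error bound, to that of a Kuramoto model in which each tumble resets a phase uniformly at random. This gives one formula for the current on both sides of the instability. For large $M$ the formula reduces to the linear Landauer–Büttiker prediction when tumbling is frequent enough. Beyond the instability, the current exceeds that of independent particles by a factor of order at least $M/\log M$. When the first harmonic of the interaction dominates, the medium synchronizes completely at large persistence, and the current saturates at exactly $M$ times the independent-particle value. The limiting non-Gaussian velocity distributions and undamped velocity correlations are explicit.

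**Keywords:** active reservoirs; run-and-tumble particles; harmonic chain; negative friction; synchronization; stochastic resetting

## I. Introduction

The energy current through a harmonic chain between thermal reservoirs is fixed by the transmission of the chain and the noise spectra at its ends [1]. This remains true for active forces that do not respond to the chain [2]. A medium of self-propelled particles does respond, and the friction it induces can be negative [3,4].

Krekels, Maes and Santra [5] recently coupled one end of a chain to run-and-tumble particles through a contact potential. They derived a linear reduced dynamics and a Landauer–Büttiker formula, which matches their simulations over a wide parameter range. At large persistence, however, the reduced dynamics has an oscillatory instability and no stationary state. The largest currents occur in that region. Their simulations there show a saturating current, multi-peaked velocity distributions and long-range correlations, and they leave a theory of the region as an open problem. Saturation in a related chain has also been studied numerically [4].

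Here we construct that theory at weak coupling. The instability turns out to be a synchronization of the medium, mediated by the chain. We prove three results.

1. For any smooth even contact potential and any number of particles, the stationary state is governed by a nonlinear phase model. This model has a unique stationary law on either side of the instability (Theorem 1).
2. For a large medium, the phase model reproduces the formula of [5] at sufficiently small reduced persistence. Past the instability it gives a collectively enhanced current (Theorem 2).
3. If the first harmonic dominates, the current saturates at an explicit value as the persistence grows (Theorem 3).

Several ingredients are known. Averaging oscillators that share a linear load into Kuramoto equations goes back to work on Josephson arrays [6]. A similar mechanism underlies collective atomic recoil lasing [7]. Ozawa and Kori [8] introduced the Kuramoto model with independent phase resets and found its mean-field threshold by a formal linear analysis. We also use the Möbius structure of sinusoidal coupling [9] and the perturbed test function method [10]. What we add is the derivation of uniform resetting from tumbling, bounds on the stationary state at finite particle number, and the consequences for transport.

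Section II defines the model and Sec. III gives the reduced dynamics. Section IV treats the current and Sec. V the bulk of the chain. Section VI concludes, and the proofs are in the appendices.

## II. Model

We use the model of [5], with the right reservoir at zero temperature. A chain of $N\ge2$ oscillators interacts with $M\geq2$ particles on a ring of length $L$:

$$
m\ddot{\mathbf q}=-\Phi_0\mathbf q-\gamma E_N\dot{\mathbf q}-\lambda\,\mathbf e_1\sum_{i=1}^M[\mathcal F(x_i)-1],
\qquad
\dot x_i=v_0\sigma_i-\mu\lambda q_1\mathcal F'(x_i).
\tag{1}
$$

The tridiagonal matrix $\Phi_0$ has off-diagonal entries $-k$. Its diagonal entries are $2k$, except for $K+k$ at both ends, and $E_N=\mathbf e_N\mathbf e_N^T$. All constants are positive. The signs $\sigma_i=\pm1$ flip independently at rate $\alpha=1/(2\tau)$.

The kernel is smooth, even and nonconstant:

$$
\mathcal F(x)=1+f(2\pi x/L),\qquad f(\phi)=\sum_{n\ne0}F_ne^{in\phi}.
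$$

The von Mises kernel of [5] has $F_n=I_n(p)/I_0(p)$. We call the kernel *sinusoidal* if only $F_{\pm1}$ are nonzero.

Introduce

$$
\phi_i=\frac{2\pi\sigma_ix_i}{L},\qquad \mathbf q=\lambda M\mathbf u,\qquad
\Omega=\frac{2\pi v_0}{L},\qquad \epsilon=\mu\lambda^2M\Big(\frac{2\pi}{L}\Big)^2 .
$$

Because $f$ is even, Eq. (1) becomes exactly

$$
m\ddot{\mathbf u}=-\Phi_0\mathbf u-\gamma E_N\dot{\mathbf u}-\frac{\mathbf e_1}{M}\sum_if(\phi_i),
\qquad
\dot\phi_i=\Omega-\epsilon u_1f'(\phi_i).
\tag{2}
$$

All phases now rotate in the same direction, and a tumble is the reflection $\phi_i\to-\phi_i$.

Every normal mode has nonzero amplitude at site $N$, so the unforced chain is exponentially stable. The forcing in (2) is bounded. Hence $(\mathbf u,\dot{\mathbf u})$ enters a compact forward-invariant set that does not depend on $\epsilon$ or $\alpha$. Stationary laws therefore exist and are supported in that set. Our results hold for every stationary law. The stationary current is $J=\gamma\langle\dot q_N^2\rangle$.

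The response of the bare chain to a force on its first site is

$$
G_j(\omega)=\big[(\Phi_0-m\omega^2-i\omega\gamma E_N)^{-1}\big]_{j1}.
$$

For $\omega>0$ it satisfies $\operatorname{Im}G_1=\gamma\omega|G_N|^2>0$. Indeed, by Cramer's rule $G_N$ is $k^{N-1}$ divided by a determinant.

## III. Bath-induced phase dynamics

We consider small $\epsilon$ and $\alpha$, and keep their ratio

$$
r=\frac{\alpha}{\epsilon}=\frac1{2\epsilon\tau}
$$

as a parameter. Define

$$
Z_n=\frac1M\sum_je^{-in\phi_j},\qquad
c_n=a_n+ib_n=n^2F_n^2\,G_1(n\Omega).
$$

The $c_n$ decay faster than any power of $n$, and $c_{-n}=\bar c_n$.

When the phases rotate rigidly, the chain settles on

$$
U_j(\phi)=-\sum_{n\ne0}F_nG_j(n\Omega)Z_n .
\tag{3}
$$

Its velocity is $DU_j$, where $D=\Omega\sum_i\partial_{\phi_i}$.

Averaging the back-reaction $-U_1f'(\phi_i)$ over one rotation gives a drift on the slow time $s=\epsilon t$. In the rotating frame $\psi_i=\phi_i-\Omega t$, a tumble sends $\psi_i$ to $-\psi_i-2\Omega t$. Its time is spread over many rotations, so the new phase is nearly uniform. This suggests the following **reduced dynamics**:

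$$
\frac{d\psi_i}{ds}=V_i=\frac1M\sum_jh(\psi_i-\psi_j),\qquad
h(\theta)=-2\sum_{n\ge1}\frac{a_n\sin n\theta+b_n\cos n\theta}{n},
\tag{4}
$$

with each $\psi_i$ independently reset to a uniform value at rate $r$. Its generator is

$$
\mathcal K=\sum_iV_i\partial_i+r\sum_i(\Pi_i-1),
$$

where $\Pi_i$ averages over the $i$th phase.

**Theorem 1.** *For every $r>0$, the reduced dynamics has a unique stationary law, with averages $\langle\cdot\rangle_r$. Fix the chain, the kernel, $\Omega$, $M$ and $r_0>0$. There is $\nu>0$ such that every $C^2$ observable $O$ satisfies*

$$
\Big|\big\langle O(\phi,\mathbf u,\dot{\mathbf u})\big\rangle-\big\langle O(\psi,\mathbf U(\psi),D\mathbf U(\psi))\big\rangle_r\Big|\le C_O\,\alpha^\nu ,
\tag{5}
$$

*uniformly in $r\ge r_0$, in $\alpha\le1$ and in the stationary law of (2).*

The proof is in App. A. It makes no assumption on the stability of the uniform medium.

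## IV. Stationary currents

By uniqueness, the reduced stationary law is invariant under a common rotation of the phases. Thus $\langle Z_n\bar Z_l\rangle_r=0$ for $n\ne l$. Taking $O=\gamma\dot u_N^2$ in (5) gives our main formula:

$$
\boxed{\,J=\lambda^2M^2\big[\mathcal J(r)+O(\alpha^\nu)\big],\qquad
\mathcal J(r)=\sum_{n\ge1}w_n\langle|Z_n|^2\rangle_r\,}
\tag{6}
$$

with weights

$$
w_n=2\gamma n^2\Omega^2F_n^2|G_N(n\Omega)|^2=\frac{2\Omega b_n}{n}.
$$

Independent particles have $\langle|Z_n|^2\rangle=1/M$ and give $J_{\rm ind}=\lambda^2M\sum_nw_n$. Since $|Z_n|\le1$, the leading term in (6) never exceeds $MJ_{\rm ind}$.

### A. Instabilities

We first expand the linear theory of [5] in the present regime, for comparison. That theory divides the bare transmission by $|1-\mathcal L(\omega)|^2$, where in our notation

$$
\mathcal L(\omega)=2\epsilon\,G_1(\omega)\sum_{n\ge1}n^2F_n^2\,\frac{2\alpha-i\omega}{n^2\Omega^2-\omega^2-2i\alpha\omega}.
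$$

At $\omega=n\Omega+\epsilon y$, this tends to $c_n/(r-iy)$. The corresponding mode grows at rate $\epsilon(a_n-r)$. The oscillatory instability therefore occurs for

$$
r<a_*:=\sup_na_n,\qquad\text{that is,}\qquad \tau>\tau_c=\frac1{2\epsilon a_*}.
\tag{7}
$$

The noise spectrum near $n\Omega$ is a Lorentzian proportional to $r/(r^2+y^2)$. Integrating over each peak gives, for $r>a_*$,

$$
J_{\rm lin}\simeq\lambda^2M\sum_nw_n\frac{r}{r-a_n}.
\tag{8}
$$

This diverges at a positive threshold $a_*$, whereas (6) stays bounded.

The next theorem describes both sides of the threshold. We measure the higher harmonics by

$$
\Delta=\tfrac12\sum_{n\ge2}|c_n| .
$$

**Theorem 2.** *Fix $r>0$ and the coefficients $c_n$, and let $M\to\infty$ in the reduced dynamics.*

*(a) If $r>a_*+\Delta$, then*

$$
M\mathcal J(r)=\sum_nw_n\frac r{r-a_n}+O(M^{-1/2}).
$$

*(b) If $r<a_*$ and $r$ differs from every $a_n$, then $\mathcal J(r)\ge c/\log M$ for some $c>0$.*

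*(c) If the kernel is sinusoidal and $r<a_1$, then $\mathcal J(r)\ge c$ for some $c>0$.*

The proof is in App. B. Part (a) identifies (8) as the large-medium limit of (6). Part (b) holds for every kernel, and it excludes only finitely many values of $r$ (see Sec. IV B).

For a sinusoidal kernel $\Delta=0$, so the transition is sharp. The ratio $J/J_{\rm ind}$ remains bounded for $\tau<\tau_c$ and is of order $M$ for $\tau>\tau_c$.

### B. Current *vs* propulsion speed

The speed enters through $G_1(n\Omega)$. Its imaginary part fixes the energy carried by harmonic $n$. Its real part decides whether that harmonic attracts or repels the phases.

Above the highest normal-mode frequency, $\Phi_0-m\omega^2$ is negative definite, and so $\operatorname{Re}G_1(\omega)<0$. Only finitely many $a_n$ can therefore be positive. None is positive once $\Omega$ lies above the spectrum. This explains why the instability in [5] is confined to speeds below their critical speed $v_c$.

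For $m=k=K=\gamma=1$ and $\omega=2\sin(\kappa/2)$,

$$
G_1(\omega)=\frac{\sin N\kappa-i\omega\sin(N-1)\kappa}{\sin(N+1)\kappa-i\omega\sin N\kappa}.
$$

The parameters of [5] are $N=32$, $M=10$, $p=2$, $L=28$, $\mu=10$ and $\lambda=0.1$, so that $\epsilon\approx0.05$. Equation (7) then gives $\tau_c\approx21,\ 16,\ 23$ for $v_0=1,\ 2,\ 4$. This is consistent with [5], where all three speeds are stable at $\tau=5$ and unstable at $\tau=50$.

### C. Current *vs* persistence

Theorem 1 does not reach $r\to0$. The following result does. It concerns the microscopic dynamics and allows $\tau\to\infty$ to be taken before $\epsilon\to0$.

**Theorem 3.** *For every $M\ge2$ and $B>0$ there is $\delta_0>0$ with the following property. Suppose that*

$$
a_1>0,\qquad b_1\le Ba_1,\qquad \Delta\le\delta_0a_1 .
\tag{9}
$$

*Let $\epsilon\to0$ and $\epsilon\tau\to\infty$, at any relative rate. Then, in every stationary law of (2), all phase differences tend to zero in probability, and*

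$$
\frac{J}{\lambda^2M^2}\longrightarrow\sum_{n\ge1}w_n .
\tag{10}
$$

The proof is in App. C. The current thus saturates at its largest possible value, $MJ_{\rm ind}$. Combining Theorems 1 and 3 also shows that, under (9), $J/(\lambda M)^2-\mathcal J(r)\to0$ as $\epsilon,\alpha\to0$ with no restriction on their ratio.

Condition (9) holds in two natural situations.

- **A broad contact.** For the von Mises kernel, $\Delta/|c_1|=O(p^2)$. So (9) holds for small $p$ at every speed with $\operatorname{Re}G_1(\Omega)>0$.
- **A sharp resonance.** Take any kernel with $F_1\ne0$, such as $p=2$. Let $\omega_*$ be a normal-mode frequency of the undamped chain, none of whose higher multiples is another such frequency. Let $\mathbf z$ be its unit eigenvector, and put $\Omega=\omega_*-\gamma/m$. As $\gamma\to0$, $G_1(\Omega)\sim z_1^2/[\gamma\omega_*(2-iz_N^2)]$, while $\Delta$ stays bounded. So (9) holds for small $\gamma$.

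For $M=2$, the whole crossover reduces to quadratures for any kernel. The difference $\theta=\psi_1-\psi_2$ obeys $d\theta/ds=-2\sum_n(a_n/n)\sin n\theta$ and is reset at rate $2r$. Conditioning on the last reset gives

$$
\mathcal J(r)=\frac12\sum_nw_n\left[1+\int_0^\infty ds\,2re^{-2rs}\int_0^{2\pi}\frac{d\theta_0}{2\pi}\cos n\theta_s\right].
$$

For a sinusoidal kernel, $\tan(\theta_s/2)=e^{-2a_1s}\tan(\theta_0/2)$, and the inner integral equals $\tanh(a_1s)$. Hence

$$
\frac{J}{J_{\rm ind}}=1+\int_0^\infty dx\,e^{-x}\tanh(\epsilon a_1\tau x)+O(\alpha^\nu).
\tag{11}
$$

For $a_1>0$, the leading term increases monotonically from $1$ to $2$.

## V. Bulk properties of the conducting chain

### A. Velocity distributions

By Theorem 1, the joint law of the velocities $\dot q_j/(\lambda M)$ converges to that of the $DU_j$ in the reduced stationary state. In the limit of Theorem 3 it is explicit:

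$$
\frac{\dot q_j}{\lambda M}\ \Longrightarrow\ \mathsf v_j(\theta)=-2\Omega\sum_{n\ge1}nF_n\operatorname{Im}\big[G_j(n\Omega)e^{-in\theta}\big].
\tag{12}
$$

Here a single uniform angle $\theta$ is shared by all sites. For an analytic kernel, the limiting density is

$$
P_j(v)=\frac1{2\pi}\sum_{\theta:\,\mathsf v_j(\theta)=v}\frac1{|\mathsf v_j'(\theta)|}.
$$

It has bounded support and a divergent peak at every critical value of $\mathsf v_j$. It therefore has at least two peaks. One harmonic alone gives the arcsine law, with kurtosis $3/2$. Interference between harmonics can add peaks and skewness, which provides a mechanism for the shapes reported in [5].

### B. Correlations in the bulk

For $r\ge r_0$, Eq. (5) gives

$$
\frac{\langle\dot q_j\dot q_\ell\rangle}{\lambda^2M^2}
=2\Omega^2\sum_{n\ge1}n^2F_n^2\langle|Z_n|^2\rangle_r\operatorname{Re}\big[G_j(n\Omega)\overline{G_\ell(n\Omega)}\big]+O(\alpha^\nu).
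\tag{13}
$$

The diagonal, multiplied by $m$, is the kinetic temperature profile in units of $\lambda^2M^2$.

For a harmonic inside the band, write $n\Omega=2\sqrt{k/m}\,\sin(\kappa_n/2)$. The bulk equation of motion makes $G_\ell(n\Omega)$ a linear combination of $e^{\pm i\kappa_n\ell}$. Each such harmonic therefore contributes an undamped oscillation along the chain. Persistence sets the range of these correlations, and synchronization sets their amplitude.

## VI. Conclusion

At weak coupling, the persistent medium is a system of phase oscillators coupled through the chain and randomized by tumbles. Equation (6) gives its current through and beyond the oscillatory instability. The linear formula is recovered for large, incoherent media, and saturation corresponds to complete synchronization.

The results have the following limits.

- They are asymptotic in the coupling, and Theorem 2 takes $\epsilon\to0$ before $M\to\infty$.
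- For nonsinusoidal kernels, we have not determined the large-$M$ behavior in the window $a_*\le r\le a_*+\Delta$, nor whether the logarithm in Theorem 2(b) is needed.
- The constant $\delta_0$ is not explicit. Theorems 1 and 2 apply to the chain and kernel simulated in [5], but we do not claim the saturation value (10) for those parameters. Strong higher harmonics may favor several clusters.

## Appendix A: Validity of the reduced dynamics

Throughout the appendices, $C$ and $c$ are positive constants that may change from line to line. In this appendix they may depend on the data fixed in Theorem 1.

On functions of the phases, the generator of (2) is $D+\epsilon\mathcal A_1+\alpha\mathcal T$, where

$$
\mathcal A_1=-u_1\sum_if'(\phi_i)\partial_i,\qquad \mathcal T=\sum_i(R_i-1),
$$

and $R_i$ reflects $\phi_i$.

### 1. The chain follows the phases

Let $\xi=(\mathbf u-\mathbf U,\dot{\mathbf u}-D\mathbf U)$. By construction, $\mathbf U$ solves the chain equation in (2) with $d/dt$ replaced by $D$.

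Between tumbles, $\xi$ therefore obeys the stable unforced chain equation with a source of size $O(\epsilon)$. At tumbles, which occur at total rate $M\alpha$, it jumps by $O(1/M)$. Duhamel's formula gives

$$
\langle|\xi|\rangle\le C(\epsilon+\alpha).
\tag{A1}
$$

### 2. The common angle is uniform

For a $C^1$ function $\chi$ of the phases, let $\bar\chi$ be its average over common rotations. Put

$$
\Theta(\phi)=\frac1{2\pi\Omega}\int_0^{2\pi}\theta\,\chi(\phi+\theta\mathbf 1)\,d\theta .
$$

Integration by parts gives $D\Theta=\chi-\bar\chi$. Stationarity then implies

$$
|\langle\chi-\bar\chi\rangle|=|\langle\epsilon\mathcal A_1\Theta+\alpha\mathcal T\Theta\rangle|\le C(\epsilon+\alpha)\|\chi\|_{C^1}.
\tag{A2}
$$

### 3. Approximate stationarity for $\mathcal K$

Let $\Psi\in C^2$ be invariant under common rotations. Since $D\Psi=0$, stationarity gives $\langle\mathcal A_1\Psi+r\mathcal T\Psi\rangle=0$.

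We replace $u_1$ by $U_1$ using (A1), and then average over rotations using (A2). The drift becomes

$$
\overline{-U_1f'(\phi_i)}=\sum_{n\ne0}\frac{ic_n}{n}Z_ne^{in\phi_i}=V_i .
$$

For the jumps, rotation invariance gives

$$
(R_i\Psi)(\phi+\theta\mathbf 1)=\Psi(\phi_1,\dots,-\phi_i-2\theta,\dots,\phi_M),
$$

whose average over $\theta$ is $\Pi_i\Psi$. For $r\ge r_0$ we conclude that

$$
|\langle\mathcal K\Psi\rangle|\le C\alpha r\|\Psi\|_{C^2}.
\tag{A3}
$$

### 4. Mixing and the error bound

Let $P_s=e^{s\mathcal K}$. During a time $1/r$, every phase is reset exactly once with probability $e^{-M}$.

Condition on this event and on the reset times. The final configuration is then a smooth function of the $M$ reset values, with Lipschitz constant at most $C$. Scaling $h$ to zero shows that this map of the torus is homotopic to the identity, so it is onto.

The transition law over time $1/r$ thus dominates a fixed multiple of Lebesgue measure. Doeblin's theorem gives a unique stationary law, together with

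$$
\|P_{n/r}\Psi-\langle\Psi\rangle_r\|_\infty\le2(1-c)^n\|\Psi\|_\infty .
$$

A reset replaces one coordinate by a constant, so it cannot increase derivatives with respect to the initial condition. Gronwall's inequality gives $\|P_s\Psi\|_{C^2}\le Ce^{Cs}\|\Psi\|_{C^2}$.

Apply (A3) to $P_s\Psi$, which is also rotation invariant, and integrate up to $s=n/r$. This yields

$$
|\langle\Psi\rangle-\langle\Psi\rangle_r|\le C\big[\alpha ne^{Cn}+(1-c)^n\big]\|\Psi\|_{C^2}.
$$

Choosing $n$ to be a small multiple of $\log(1/\alpha)$ bounds the bracket by $C\alpha^\nu$.

Finally, (A1) and (A2) reduce any observable $O$ to a rotation-invariant $\Psi$, with error $O(\alpha)$. This proves Theorem 1. ∎

## Appendix B: Large media

Constants in this appendix do not depend on $M$.

### 1. A quadratic estimate

From (4) and the reset rule,

$$
\mathcal K|Z_n|^2=2(a_n-r)|Z_n|^2+\frac{2r}M+2\operatorname{Re}(\bar Z_nB_n),
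\qquad
B_n=n\sum_{l\ne0,n}\frac{c_l}{l}Z_lZ_{n-l}.
\tag{B1}
$$

For $0<\delta\le1$, define

$$
y_n=|n|^{-(1+\delta)/2}|Z_n|,\qquad X=\sum_{n\ge1}y_n^2 .
$$

Then $X$ is bounded and $|Z_n|\le|n|\sqrt X$, so that

$$
|\bar Z_nB_n|\le Cn^3X^{3/2}.
\tag{B2}
$$

Summing (B1) over $n$ gives

$$
\mathcal KX=2\sum_{n\ge1}(a_n-r)y_n^2+\frac{2r}M\sum_{n\ge1}n^{-1-\delta}+\mathcal C,
\tag{B3}
$$

where $\mathcal C$ collects the terms containing $B_n$. We claim that

$$
|\mathcal C|\le X\sum_{l\ge1}\big(2\delta+\mathbb 1_{l\ge2}\big)|c_l||Z_l| .
\tag{B4}
$$

To prove this, put $s_n=\operatorname{sgn}(n)|n|^{-\delta}$ and $A_{nj}=c_{n-j}Z_{n-j}/(n-j)$ for distinct nonzero $n,j$. The matrix $A$ is anti-Hermitian and $\mathcal C$ is real. Therefore

$$
\mathcal C=\sum_{n,j}s_nA_{nj}\bar Z_nZ_j=\frac12\sum_{n,j}(s_n-s_j)A_{nj}\bar Z_nZ_j .
$$

This step is performed with $s_n$ set to zero for $|n|>n_0$. The terms straddling the cutoff vanish uniformly as $n_0\to\infty$, because $c_l$ decays rapidly. The same truncation justifies applying $\mathcal K$ to smooth functions of $X$ below.

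Now fix $l=n-j\ge1$ and distinguish two cases.

- **$n$ and $j$ have the same sign.** The inequality $\sinh\delta x\le\delta\sinh x$, with $x=\frac12|\log(n/j)|$, gives $|s_n-s_j|\,|nj|^{(1+\delta)/2}\le\delta l$. These terms contribute at most $2\delta lX$ to $\sum|s_n-s_j||Z_n||Z_j|$, by Cauchy–Schwarz.
- **$n$ and $j$ have opposite signs.** This requires $l\ge2$. The weighted arithmetic–geometric mean inequality gives $|s_n-s_j|\,|nj|^{(1+\delta)/2}\le|n|+|j|=l$. These terms contribute at most $lX$.

Multiplying by $|c_l||Z_l|/l$ and summing over $l$ proves (B4). In particular, $|\mathcal C|\le CX^{3/2}$.

We also need the size of the jumps. Write $\nabla_i$ for the increment caused by a reset of phase $i$. Each $Z_n$ changes by at most $2/M$, so

$$
|\nabla_iX|\le C\big(\sqrt X/M+M^{-2}\big).
\tag{B5}
$$

The same bound holds for $\sum_n\varsigma_ny_n^2$ whenever $|\varsigma_n|\le1$.

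### 2. Proof of (a)

Choose $\delta$ so that $r>a_*+\Delta+\delta\sum_{l\ge1}|c_l|$. Equations (B3)–(B5) give

$$
\mathcal KX\le-cX+C/M,\qquad
\mathcal KX^2\le-2cX^2+CX/M+CM^{-3}.
$$

Hence $\langle X\rangle_r\le C/M$ and $\langle X^2\rangle_r\le C/M^2$. It follows that $\langle X^{3/2}\rangle_r\le CM^{-3/2}$.

Averaging (B1) and using (B2), we find

$$
M\langle|Z_n|^2\rangle_r=\frac r{r-a_n}+O(n^3M^{-1/2}).
$$

Summing with the rapidly decaying weights $w_n$ proves (a).

### 3. Proof of (b)

Take $\delta=1$. We first show that the current controls $X$.

Since $X$ is bounded, (B4) implies $|\mathcal C|\le rX+C\sum_l|c_l||Z_l|^2$. Averaging (B3) then gives

$$
\langle X\rangle_r\le C/M+C\sum_l|c_l|\langle|Z_l|^2\rangle_r .
$$

The terms with $l>l_0$ sum to at most $C\langle X\rangle_r\sup_{l>l_0}l^2|c_l|$. For large $l_0$ they can be absorbed into the left side. For $l\le l_0$ we have $|c_l|\le Cw_l$, because $\operatorname{Im}G_1>0$. Thus

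$$
\langle X\rangle_r\le C\big(\mathcal J(r)+1/M\big).
\tag{B6}
$$

It remains to bound $\langle X\rangle_r$ from below. We use an indefinite quadratic form, as in Chetaev's instability theorem:

$$
Q=\sum_{n\geq1}\varsigma_ny_n^2,\qquad
\varsigma_n=\begin{cases}1,&a_n>r,\\-\eta,&a_n<r.\end{cases}
$$

Choose $0<\eta\le1$ so small that $\sum_n\varsigma_nn^{-2}>0$. Only finitely many $\varsigma_n$ are positive, and $\inf_n|a_n-r|>0$. Equations (B1), (B2) and (B4) give $\mathcal KQ\ge c(X+1/M)-CX^{3/2}$. Hence there is $x_0>0$ such that

$$
\mathcal KQ\ge c(X+1/M)\qquad\text{for }X\le x_0 .
$$

Let $H(x)=\operatorname{arsinh}(x/A)$ with $A\ge1$, so that $|H''|\le H'/A$. By (B5), the jumps of $MQ$ are bounded. Thus $H'$ changes by a bounded factor across a jump.

Taylor's formula gives, for $X\le x_0$ and $A$ large but fixed,

$$
\mathcal KH(MQ)\ge H'(MQ)\Big[c(MX+1)-\frac CA(MX+1)\Big]
\ge\frac c2\,\frac{MX+1}{MX+A}\ge c' >0 .
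$$

Here we used $|Q|\le X$.

Next, choose a smooth cutoff $0\le\chi(X)\le1$ that equals $1$ for $X\le x_0/2$ and vanishes for $X\ge x_0$. Writing $H$ for $H(MQ)$,

$$
\mathcal K(H\chi)=\chi\,\mathcal KH+H\,\mathcal K\chi+r\sum_i\mathbb E[\nabla_iH\,\nabla_i\chi],
$$

where $\mathbb E$ averages over the new phase.

For large $M$, the last two terms vanish when $X<x_0/4$. Elsewhere they are $O(\log M)$, because $|H|\le C\log M$, $|\mathcal K\chi|\le C$ and $|\nabla_i\chi|\le C/M$.

Let $P$ be the stationary probability that $X\ge x_0/4$. Averaging the last display gives $c'(1-P)\le CP\log M$. Thus $\langle X\rangle_r\ge c/\log M$, and (B6) proves (b).

### 4. Proof of (c)

For a sinusoidal kernel, $B_1=-\bar c_1\bar Z_1Z_2$. Put $x=M|Z_1|^2$. Then

$$
\mathcal Kx\ge2\big(a_1-r-|c_1||Z_2|\big)x+2r,\qquad
\sum_i\mathbb E(\nabla_ix)^2\le C(x+1).
$$

The same Taylor estimate, with $A$ large, gives

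$$
\mathcal K\log(A+x)\ge c-2|c_1||Z_2| .
$$

Hence $\langle|Z_2|\rangle_r\ge c$, and so $\langle X\rangle_r\ge c$. Equation (B6) completes the proof. ∎

## Appendix C: Saturation

### 1. Three properties of the flow

Consider (4) without resets, and set $V_i'=M^{-1}\sum_jh'(\psi_i-\psi_j)$.

A *cluster* is a maximal set of equal phases. A *majority* is an index set $S$ with $|S|>M/2$. Let $\Sigma_S$ be the invariant set on which the phases in $S$ coincide, and let $\Sigma$ be the union of these sets over all majorities.

We show that (9) implies the following three properties.

- **(P1)** There is $T$ such that $\int_0^TV_i'\,ds\le-2$ on every orbit in $\Sigma_S$, for every majority $S$ and every $i\in S$.
- **(P2)** In any configuration, one phase can be moved so that the subsequent orbit comes arbitrarily close to $\Sigma$.
- **(P3)** The orbit starting at $(\theta,0,\dots,0)$ synchronizes for every $\theta$ except one value $\theta_*\neq0$.

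Rescale time so that $a_1=1$. We begin with $h_0=-2(\sin\theta+\beta\cos\theta)$, where $0\le\beta\le B$. Direct calculation gives

$$
\frac d{ds}\log\Big|\sin\frac{\psi_i-\psi_j}2\Big|=\frac{V_i'+V_j'}2,
\qquad
\frac1M\sum_iV_i'=-2|Z_1|^2 .
\tag{C1}
$$

**Proof of (P1) for $h_0$.** Take an ergodic invariant measure on $\Sigma_S$, and let $\Lambda_i$ be the mean of $V_i'$. The partition into clusters is almost surely constant. By Poincaré recurrence, Birkhoff's theorem and (C1), $\Lambda_i+\Lambda_j=0$ for phases in different clusters.

Let $\varrho>1/2$ be the fraction of phases in the cluster containing $S$. Then $|Z_1|\ge2\varrho-1$. For $i\in S$, the second identity in (C1) gives

$$
(2\varrho-1)\Lambda_i\le-2(2\varrho-1)^2 .
$$

Thus $\Lambda_i\le-2/M$. By ergodic decomposition, this holds for every invariant measure on $\Sigma_S$.

Limits of long time averages, even from varying initial points, are invariant measures. Hence $\int_0^TV_i'\,ds\le-3$ uniformly on $\Sigma_S$ for all large $T$.

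**Proof of (P2) for $h_0$.** If some cluster has at least $M/2$ members, one move places the configuration in $\Sigma$. Otherwise, move one phase to an unoccupied position for which $Z_1\ne0$. All clusters then still have fewer than $M/2$ members.

A first-harmonic vector field moves the circle by Möbius maps [9]. So $\psi_j(s)=g_s(\psi_j(0))$, with

$$
g_s'(\psi)=\frac{1-|z_s|^2}{|e^{i\psi}-z_s|^2},\qquad |z_s|<1 .
$$

By (C1),

$$
\sum_j\log g_s'(\psi_j(0))=-2M\int_0^s|Z_1|^2\,ds' .
\tag{C2}
$$

Suppose that $z_s$ stays in a compact subset of the disc. Then (C2) is bounded. Along some sequence of times tending to infinity, $Z_1\to0$ and $g_s$ converges to a Möbius map $g$.

The configuration $\psi_j^*=g(\psi_j(0))$ has $Z_1=0$, and (C2) gives $\sum_j\log(g^{-1})'(\psi_j^*)>0$. On the other hand, for suitable $\rho\geq0$ and $\vartheta$, convexity of the exponential gives

$$
\frac1{(g^{-1})'(\psi)}=\cosh\rho-\sinh\rho\,\cos(\psi-\vartheta)\ge e^{-\rho\cos(\psi-\vartheta)} .
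$$

The same sum is therefore at most $\rho\sum_j\cos(\psi_j^*-\vartheta)=0$. This is a contradiction.

Consequently, $z_s$ approaches a boundary point along a sequence of times. Along that sequence, $g_s'\to0$ uniformly on closed arcs avoiding this point. All phases except at most one cluster merge, and the merging phases form a majority.

**Proof of (P3) for $h_0$.** The angle between the single phase and the others obeys

$$
M\frac{d\theta}{ds}=(M-1)[h(\theta)-h(0)]-[h(-\theta)-h(0)] .
$$

For $h=h_0$, the right side is $-2[M\sin\theta+(M-2)\beta(\cos\theta-1)]$. It has exactly two zeros on the circle. Both are simple, and $\theta=0$ is attracting.

**Perturbation.** The three properties persist when $h$ is close to $h_0$ in $C^1$.

For (P1), this is continuity of the flow on $[0,T]$. For (P3), it is persistence of simple zeros.

For (P2), the mean value theorem and (P1) give a number $d>0$, common to all such $h$, with the following property. A majority of diameter at most $d$ contracts by a factor $e^{-1}$ in time $T$. By compactness, the moves found above bring some majority below diameter $d/2$ within a uniformly bounded time under $h_0$. Under a sufficiently close $h$, the diameter then falls below $d$ and subsequently tends to zero.

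Finally, $\|h-h_0\|_{C^1}\le8\Delta$, and $\beta$ ranges over a compact interval. This provides $\delta_0$.

### 2. The microscopic dynamics

We now use only (P1)–(P3). Below, $o(1)$ refers to the limit $\epsilon,r\to0$.

**Motion between tumbles.** In the absence of tumbles, App. A gives $|\xi(t)|\le C(e^{-ct}+\epsilon)$ and $\chi-\bar\chi=d\Theta/dt+O(\epsilon)$. Integrating, and applying Gronwall's inequality, we obtain for bounded $\epsilon t$

$$
\phi_i(t)-\Omega t=\psi_i(\epsilon t)+O(\epsilon),\qquad
-\epsilon\int_0^tu_1f''(\phi_i)\,dt'=\int_0^{\epsilon t}V_i'\,ds+O(\epsilon).
\tag{C3}
$$

For two nearby phases,

$$
\frac d{dt}\log|\phi_i-\phi_j|=-\epsilon u_1f''(\phi_i)+O(\epsilon|\phi_i-\phi_j|).
$$

Combine this with (C3) and (P1). For all sufficiently small $d$ and $\epsilon$, a majority of diameter at most $d$ contracts by $e^{-1}$ in time $T/\epsilon$. By iteration,

$$
\operatorname{diam}(t)\le Cd\,e^{-\epsilon t/T}
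\tag{C4}
$$

until the next tumble. Fix such a $d$.

**Effect of a tumble.** Divide time into periods of length $2\pi/\Omega$, and condition on the period that contains the next tumble. The label $i$ of the tumbling particle is uniform. The time $t$ within the period is uniform up to a factor $1+O(\alpha)$.

Up to a common rotation and an error $O(\epsilon)$, the result is the configuration at the start of that period with $\phi_i$ replaced by $-\phi_i-2\Omega t$. Hence a prescribed particle lands in a prescribed arc of fixed length $\ell$ with probability between $c\ell$ and $C\ell$.

Let $\mathcal S$ be the set of states in which all $M$ phases have diameter at most $d$. We estimate the transition probabilities over a time $2/\alpha$.

**Entering $\mathcal S$.** By (P2), continuity and compactness, every configuration has a label and a target arc with the following property. A landing in that arc leads, under (4), to a majority of diameter below $d/2$. The arc length is bounded below and the required slow time is bounded above, uniformly in the configuration.

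Consider this sequence of events.

1. The first tumble makes such a landing.
2. Each later tumble places a particle from outside the majority within $d/2$ of it, until every particle has joined.
3. Each of these tumbles, at most $M$ in number, has a waiting time between $1/(2M\alpha)$ and $1/(M\alpha)$.
4. No further tumble occurs before time $2/\alpha$.

The waiting times are at least $1/(2Mr)$ in slow time, which diverges. By (C3) and (C4), the majority shrinks to diameter $o(1)$ between successive tumbles. The final state therefore lies in $\mathcal S$.

Each requirement has conditional probability bounded below. From any initial state, the system is thus in $\mathcal S$ at time $2/\alpha$ with probability at least some $p_0>0$. This constant does not depend on $\epsilon$ or $r$ once they are small.

**Remaining in $\mathcal S$.** Start in $\mathcal S$ and fix $\eta>0$. The mean number of tumbles before time $2/\alpha$ is $2M$. A union bound shows that both of the following hold with probability at least $1-C\eta$:

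- All gaps between tumbles, including the first and last gaps, exceed $\eta/\alpha$.
- No tumble lands within $\eta$ of the exceptional relative angle $\theta_*$.

On this event, we argue by induction over the tumbles. The diameter is $o(1)$ just before a tumble. After the tumble, (P3) and (C3) bring it below $d$ in a bounded slow time. Since $\eta/r\to\infty$, (C4) then makes it $o(1)$ again before the gap ends. The final state is in $\mathcal S$.

**Stationarity.** The stationary probability $P$ of $\mathcal S$ therefore satisfies

$$
P\ge(1-C\eta)P+p_0(1-P).
$$

Hence $1-P\le C\eta/p_0$ for sufficiently small $\epsilon$ and $r$. As $\eta$ is arbitrary, $P\to1$. As $d$ can be arbitrarily small, all phase differences tend to zero in probability.

Estimates (A1) and (A2) hold for every $r$. They show that the chain follows (3) and that the common angle becomes uniform. This proves (10) and (12). ∎

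## References

[1] Z. Rieder, J. L. Lebowitz and E. Lieb, J. Math. Phys. **8**, 1073 (1967); A. Dhar, Adv. Phys. **57**, 457 (2008).

[2] I. Santra and U. Basu, *Activity driven transport in harmonic chains*, SciPost Phys. **13**, 041 (2022).

[3] J.-H. Pei and C. Maes, *The induced friction on a probe moving in a nonequilibrium medium*, arXiv:2407.09989; *Transfer of active motion from medium to probe via the induced friction and noise*, arXiv:2504.03210.

[4] A. Beyen, C. Maes and I. Santra, *An agitated oscillator chain*, arXiv:2605.16209.

[5] S. Krekels, C. Maes and I. Santra, *Energy transport from an active medium*, arXiv:2611.32992.

[6] J. W. Swift, S. H. Strogatz and K. Wiesenfeld, Physica D **55**, 239 (1992); K. Wiesenfeld and J. W. Swift, *Averaged equations for Josephson junction series arrays with LRC load*, arXiv:chao-dyn/9408004.

[7] C. von Cube et al., arXiv:quant-ph/0402013; J. Javaloyes, M. Perrin and A. Politi, *Collective atomic recoil laser as a synchronization transition*, arXiv:0712.1773.

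[8] A. Ozawa and H. Kori, *Two distinct transitions in a population of coupled oscillators with turnover: desynchronization and stochastic oscillation quenching*, arXiv:2307.00630.

[9] S. Watanabe and S. H. Strogatz, Physica D **74**, 197 (1994); S. A. Marvel, R. E. Mirollo and S. H. Strogatz, arXiv:0904.1680; B. Chen, J. R. Engelbrecht and R. Mirollo, *Hyperbolic geometry of Kuramoto oscillator networks*, arXiv:1707.00713.

[10] G. C. Papanicolaou, D. Stroock and S. R. S. Varadhan, *Martingale approach to some limit theorems*, in Papers from the Duke Turbulence Conference (Duke University, 1977).
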